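\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ex}{\mathrm{E}}
\begin{document}
\title{Guaranteed source localization with LIGO India, and the limit set by
the Earth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The benefit of LIGO India for sky localization is known from numerical
forecasts for particular detectors and sources.  We derive closed form bounds
on the geometric mean of the Fisher matrix localization area that hold for all
arm orientations, relative sensitivities and binary inclinations.  In both the
timing and coherent approximations, they prove that adding India to the
LIGO--Virgo network shrinks the mean area for binary neutron stars by a factor
of at least 2.2.  We also prove a lower limit on the exact Bayesian
localization area, valid for every network on the Earth, every short waveform
and every signal to noise ratio.  In the Fisher approximation, an isotropic
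network meets this limit to 4\%, and a five site network of equal detectors
including India comes within a factor of five of it.
\end{abstract}

A third LIGO detector is being built at Aundha in India \cite{gwtc6, aundha}.
It will add long baselines to those joining Hanford (H), Livingston (L), Virgo
(V) and KAGRA (K), and so reduce the area of sky that telescopes must search
for a counterpart.  Fairhurst \cite{F12} estimated the benefit from arrival
times alone.  He found that moving one of the two planned Hanford detectors to
India (I) would double or triple the number of sources that a four detector
network places within $20\,\mathrm{deg}^2$.  Later work added amplitude and
phase information \cite{F18, Singer}, and detailed forecasts now exist for many
networks that include India \cite{Pankow, Saleem, Shukla, Pandey, Iacovelli,
Kumari}.  Each of these is a numerical study of chosen waveforms, sensitivities
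and arm orientations.  Analytic expressions are available for a single source
\cite{F09, Wen, F11}, but they apply only at high signal to noise ratio (SNR).
Searches for the best sites \cite{Schutz, Raffai, Hu} compare figures of merit
for small networks, and do not say how well an arbitrary network could do.

In this paper, we replace the estimate of \cite{F12} by a bound that holds for
all of these choices of arm orientation, inclination and relative sensitivity
at once.  The key observation is that the sky average of the \textit{logarithm}
of a detector's response is a universal constant.  This gives the gain from
India in terms of the areas of the triangles formed by the sites.  We then ask
how much room for improvement remains, and answer with a limit that requires no
high SNR approximation and applies to any method of analysis.  To our
knowledge, both results are new.  No simulations are used, and every number
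below follows by arithmetic from the formulae.

We take the noise to be stationary, Gaussian and independent between detectors.
The arms are short compared with the wavelength, and the rotation of the Earth
during the signal is neglected.  A source in direction $\n$ has a wave frame
$(\mathbf{e}_1, \mathbf{e}_2, \n)$, whose rotation about $\n$ is the
polarization angle $\psi$.  Put $\mathbf{m} = \mathbf{e}_1 + i\mathbf{e}_2$.  A
detector at $\mathbf{d}_i$ with response tensor $D_i$ has the complex antenna
pattern $F_i = F_{+,i} + iF_{\times,i} = D_i(\mathbf{m}, \mathbf{m})$.  In polar
coordinates tied to its arms, with $\mathbf{e}_1 = \hat{\theta}$ and
$\mathbf{e}_2 = \hat{\phi}$,
\begin{equation}\label{eq:F}
  F = \tfrac12 (1 + \cos^2\theta) \cos 2\phi - i \cos\theta \sin 2\phi \, .
\end{equation}
For the first result, we consider the dominant mode of a non-precessing binary,
observed by detectors whose noise curves have a common shape.  Detector $i$ has
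a range $\sqrt{s_i}$ times that of a fiducial detector, and two aligned
detectors at one site count as one with their $s_i$ added.  After whitening,
the signal is
\begin{equation}\label{eq:signal}
  h_i(f) = z_i \, h_0(f) \, e^{2\pi i f (\n\cdot\mathbf{d}_i/c - t_0)} \, ,
  \qquad z_i = \sqrt{s_i} \, (a F_i + b F_i^{*}) \, .
\end{equation}
Here $h_0$ has unit norm, $a = \rho_0 (1 + \cos\iota)^2/4$ and $b = \rho_0 (1 -
\cos\iota)^2/4$, where $\iota$ is the inclination and $\rho_0$ is the SNR of an
optimally placed and oriented source in the fiducial detector.  The squared
SNRs are $w_i = |z_i|^2$, with sum $W$.  We write $\bar f$ and $\sigma_f^2$ for
the mean and variance of $f$ with weight $|h_0|^2$, and set $r = \bar f^2 /
\sigma_f^2$.  The vectors $(\sqrt{s_i} F_{+,i})$ and $(\sqrt{s_i}
F_{\times,i})$ span the signal space, and $\Pi$ projects onto its orthogonal
complement.  We assume that the detectors are not all aligned, so that the
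signal space is two dimensional for almost every $\n$.

The Fisher matrix $\Gamma$ for the sky position is found by minimizing
$\|\delta h\|^2$ over changes in all other parameters.  Let the source move by
$\delta\n$, and put $\tau_i = \delta\n\cdot\mathbf{d}_i/c$.  The function $(f -
\bar f) h_0$ is orthogonal to $h_0$ and has norm $\sigma_f$, and any change of
$h_0$ along itself can be absorbed in complex changes of $a$ and $b$.  Hence
\[
  \|\delta h\|^2 = \left| \delta z + 2\pi i \bar f (\tau - \delta t_0) z
  \right|^2 + \sum_i w_i \left\| 2\pi i (\tau_i - \delta t_0)(f - \bar f) h_0
  + \delta h_{0\perp} \right\|^2 ,
\]
where $\tau z$ has components $\tau_i z_i$.  Minimizing over $a$ and $b$
applies $\Pi$ to the first term.  The second is least when $\delta h_{0\perp} =
0$ and $\delta t_0 = \bar\tau = \sum_i w_i \tau_i / W$.  Thus
\begin{equation}\label{eq:fisher}
  \Gamma(\delta\n, \delta\n) = (2\pi\sigma_f)^2 \sum_i w_i (\tau_i -
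  \bar\tau)^2 + \left| \Pi \left( \delta_{\n} z + 2\pi i \bar f \, \tau z
  \right) \right|^2 ,
\end{equation}
where $\delta_{\n} z$ is the change due to the antenna patterns.  Uncertainty
in the masses and spins has dropped out, as noted in \cite{Singer}.  We call
(\ref{eq:fisher}) the \textit{complete} matrix.  Its first term is the
\textit{timing} matrix $\Gamma_t$ used in \cite{F12}, and omitting only
$\delta_{\n} z$ gives the \textit{coherent} matrix $\Gamma_c$ of \cite{F18}.
Each matrix defines a 90\% area
\begin{equation}\label{eq:area}
  A = \frac{2\pi \ln 10}{\sqrt{\det\Gamma}} \, ,
\end{equation}
which, as in \cite{F12}, counts only the patch around the true position.

First, we state the bounds on these areas.  Fix the masses, the distance and
$|\cos\iota|$.  Let $\langle\cdot\rangle$ be the uniform average over $\n$,
$\psi$ and the sign of $\cos\iota$, and let $\bar A = \exp\langle \ln A
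\rangle$.  The geometric mean is a natural summary, since the ratio of $\bar A$
for two networks is the geometric mean of the gain for individual sources.  Let
$\boldsymbol{\Delta}_{ijk} = (\mathbf{d}_j - \mathbf{d}_i) \times (\mathbf{d}_k
- \mathbf{d}_i)$, whose length is twice the area of the triangle $ijk$.  With
$\alpha = \max(a, b)$ and $\epsilon = \min(a, b)/\alpha$, define
\begin{gather}
  s = \sum_i s_i \, , \qquad
  Q = \sum_{i<j<k} s_i s_j s_k |\boldsymbol{\Delta}_{ijk}|^2 \, , \qquad
  g = 16 \, e^{-4} \, , \nonumber \\
  A_* = \frac{2\pi e \ln 10}{g} \left( \frac{c}{2\pi\sigma_f \alpha}
  \right)^2 \sqrt{\frac{s}{Q}} \, , \qquad
  \kappa = \sqrt{\frac{2(1 + \epsilon^2)}{5g}} \, . \label{eq:Astar}
\end{gather}
\textit{For every network with $Q > 0$, and every orientation of the arms,}
\begin{equation}\label{eq:upper}
  \bar A_t \le \kappa A_* \, , \qquad
  \bar A_c \le \frac{\kappa A_*}{\sqrt{1 + r}} \, .
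\end{equation}
\textit{The second bound also holds for the complete matrix when $r \le 1$, and
with $1 + r$ replaced by $2\sqrt{r}$ when $r > 1$.  For a three site network,
in addition,}
\begin{equation}\label{eq:lower}
  \bar A_t \ge A_* \, , \qquad
  \bar A_c \ge \frac{A_*}{1 + r/2} \, .
\end{equation}
For face on sources $\kappa = 1.168$, so the timing area of any three site
network is fixed to within 17\%.

We prove the timing bounds first.  Let $\mathbf{x}_i$ be the projection of
$\mathbf{d}_i$ on the plane orthogonal to $\n$.  Applying the Cauchy--Binet
formula to the $3 \times 3$ matrix $\sum_i w_i (1, \mathbf{x}_i)(1,
\mathbf{x}_i)^T$, and eliminating its first row and column, gives
\begin{equation}\label{eq:binet}
  \det\Gamma_t = \left( \frac{2\pi\sigma_f}{c} \right)^4 \frac{M}{W} \, ,
  \qquad M = \sum_{i<j<k} w_i w_j w_k \,
  (\n\cdot\boldsymbol{\Delta}_{ijk})^2 \, .
\end{equation}
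This is a form of the geometrical expression of Wen and Chen \cite{Wen}.  The
average of $M/W$ depends on how the antenna patterns overlap.  The logarithm of
each term in $M$, however, is a sum of pieces that can be averaged separately.
If $\mathbf{p}$ and $\mathbf{q}$ are the two unit bisectors of the arms, then
(\ref{eq:F}) gives
\begin{equation}\label{eq:factor}
  |F|^2 = \cos^2\theta + \tfrac14 \sin^4\theta \cos^2 2\phi
  = \left[ 1 - (\n\cdot\mathbf{p})^2 \right]
    \left[ 1 - (\n\cdot\mathbf{q})^2 \right] .
\end{equation}
The component of $\n$ along any axis is uniform on $[-1, 1]$, and $\int_0^1
\ln(1 - x^2) \, dx = 2\ln 2 - 2$.  Therefore $\langle \ln|F|^2 \rangle = \ln
g$, while $\langle |F|^2 \rangle = 2/5$.  A change of $\psi$ rotates the phase
of $F$, and the mean of $\ln|1 + \epsilon e^{i\chi}|$ over $\chi$ vanishes for
$\epsilon \le 1$.  So, for every inclination,
\begin{equation}\label{eq:logs}
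  \langle \ln w_i \rangle = \ln(g \alpha^2 s_i) \, , \quad
  \langle w_i \rangle = \tfrac25 \alpha^2 (1 + \epsilon^2) s_i \, , \quad
  \langle \ln (\n\cdot\boldsymbol{\Delta})^2 \rangle =
  \ln|\boldsymbol{\Delta}|^2 - 2 \, .
\end{equation}
The function $\ln\sum_j e^{y_j}$ is convex in the $y_j$, and the logarithm is
concave.  Jensen's inequality then gives
\begin{equation}\label{eq:jensen}
  \langle \ln M \rangle \ge \ln(g^3 \alpha^6 e^{-2} Q) \, , \qquad
  \ln(g \alpha^2 s) \le \langle \ln W \rangle \le
  \ln\left[ \tfrac25 \alpha^2 (1 + \epsilon^2) s \right] .
\end{equation}
For three sites, $M$ has a single term and the first relation is an equality.
Substituting in (\ref{eq:area}) and (\ref{eq:binet}) yields both timing bounds.

The remaining bounds follow by comparing the three matrices source by source.
For almost every source, the $z_i$ are non-zero and we may choose sky
coordinates in which $\Gamma_t$ is the identity.  The map from $\delta\n$ to
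the real vector $\xi_i = 2\pi\sigma_f |z_i| (\tau_i - \bar\tau)$ is then an
isometry onto a plane orthogonal to $(|z_i|)$.  Write the last term of
(\ref{eq:fisher}) as $|B\,\delta\n + C\,\delta\n|^2$, where $B$ contains the
antenna derivative and $C$ contains $\bar f$.  Let $v$ be a unit vector in the
signal space orthogonal to $z$, and put $\eta_i = v_i^{*} z_i / |z_i|$.  Since
$\Pi z = 0$, and $(\tau - \bar\tau) z$ is orthogonal to $z$,
\[
  |C\,\delta\n|^2 = r \left[ \, |\xi|^2 - (\mathrm{Re}\,\eta\cdot\xi)^2 -
  (\mathrm{Im}\,\eta\cdot\xi)^2 \, \right] .
\]
We have $|\eta| = 1$, so the trace of this form, $\nu = \|C\|^2$, is at least
$r$.  Both $\mathrm{Re}\,\eta$ and $\mathrm{Im}\,\eta$ are orthogonal to
$(|z_i|)$.  With three sites they must therefore lie in the plane of the $\xi$,
and $\nu = r$ exactly.  A positive semi-definite $2 \times 2$ matrix $X$
satisfies $1 + \mathrm{tr} X \le \det(1 + X) \le (1 + \frac12 \mathrm{tr}
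X)^2$.  Consequently
\begin{equation}\label{eq:coherent}
  \frac{\det\Gamma_c}{\det\Gamma_t} \ge 1 + r \quad \text{(any network)},
  \qquad
  \frac{\det\Gamma_c}{\det\Gamma_t} \le \left( 1 + \frac{r}{2} \right)^2
  \quad \text{(three sites)},
\end{equation}
which gives the coherent bounds.  As a check, take the Advanced LIGO values
$\bar f = 100$ Hz and $\sigma_f = 120$ Hz of \cite{F18}.  Equation
(\ref{eq:coherent}) says that coherence shrinks every three site patch by
between 23\% and 26\%, in agreement with the 25\% found numerically there.

For the complete matrix, we pair each source with the one of opposite
$\cos\iota$.  This exchanges $a$ and $b$ and so conjugates $z$, leaving
$\Gamma_t$ unchanged and reversing the relative sign of $B$ and $C$.  With
$\gamma = \|B\|$, the product of the two values of $\det\Gamma / \det\Gamma_t$
is at least
\[
  \left( 1 + \|B + C\|^2 \right) \left( 1 + \|B - C\|^2 \right)
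  \ge (1 + \gamma^2 + \nu)^2 - 4\gamma^2\nu
  = 4\nu + (\gamma^2 + 1 - \nu)^2 \, .
\]
The last expression is never below $4\nu$, and is at least $(1 + \nu)^2$ if
$\nu \le 1$.  As $\nu \ge r$, it is at least $(1 + r)^2$ for $r \le 1$ and at
least $4r$ for $r > 1$.  This completes the proof.

Next, we apply the bounds to LIGO India.  In units of $10^3$ km, the sites are
at \cite{lal, aundha}
\[
\begin{array}{ll}
  \mathrm{H} = (-2.161, -3.835, 4.600), & \mathrm{L} = (-0.074, -5.496, 3.224), \\
  \mathrm{V} = (4.546, 0.843, 4.379), & \mathrm{K} = (-3.777, 3.485, 3.765), \\
  \mathrm{I} = (1.349, 5.857, 2.128). &
\end{array}
\]
In the same units, the ten values of $|\boldsymbol{\Delta}|^2$ are
\[
\begin{array}{cccccccccc}
  \mathrm{HKL} & \mathrm{HLV} & \mathrm{HIL} & \mathrm{IKV} & \mathrm{HIK} &
  \mathrm{ILV} & \mathrm{HIV} & \mathrm{HKV} & \mathrm{IKL} & \mathrm{KLV} \\
  306 & 560 & 983 & 1397 & 1858 & 2334 & 2699 & 3251 & 3272 & 4315
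\end{array}
\]
Table \ref{tab:areas} gives the results for the benchmark of \cite{F12}, a face
on binary neutron star (BNS) at 160 Mpc observed by equal detectors with a 360
Mpc horizon and $\sigma_f = 100$ Hz.  Then $\alpha = 18$ and $A_* = 309.6
\sqrt{s/Q} \; \mathrm{deg}^2$.  We take $\bar f = 100$ Hz from \cite{F18}, so
that $r = 1$.

\begin{table}[t]
\caption{Bounds on the geometric mean 90\% area, in $\mathrm{deg}^2$, for a
face on BNS at 160 Mpc.  They hold for any orientation of the arms.  The upper
bounds in the coherent column also hold for the complete Fisher matrix.  The
last column is the limit (\ref{eq:limit}), which applies to the exact posterior
for any placement of the same detectors.}
\label{tab:areas}
\centering
\begin{tabular}{lrccc}
\hline
Network & $Q$ & Timing & Coherent & Limit \\
\hline
HKL   &   306 & 30.6--35.9 & 20.4--25.4 & 1.37 \\
HLV   &   560 & 22.6--26.5 & 15.0--18.8 & 1.37 \\
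HIL   &   983 & 17.0--20.0 & 11.3--14.2 & 1.37 \\
HHKL  &   611 & 25.0--29.3 & 16.6--20.7 & 1.02 \\
HHLV  &  1120 & 18.4--21.7 & 12.3--15.3 & 1.02 \\
HIKL  &  6419 & $\le 9.1$  & $\le 6.4$  & 1.02 \\
HILV  &  6576 & $\le 9.0$  & $\le 6.4$  & 1.02 \\
HKLV  &  8431 & $\le 7.9$  & $\le 5.6$  & 1.02 \\
HIKLV & 20974 & $\le 5.6$  & $\le 4.0$  & 0.82 \\
\hline
\end{tabular}
\end{table}

Suppose that a three site network, with parameters $s$ and $Q$, is replaced by
any other network, with $s'$ and $Q'$.  By (\ref{eq:upper}) and
(\ref{eq:lower}), the mean timing and coherent areas shrink by factors
\begin{equation}\label{eq:gain}
  G_t \ge \frac{1}{\kappa} \sqrt{\frac{s \, Q'}{s' \, Q}} \, , \qquad
  G_c \ge \frac{\sqrt{1 + r}}{1 + r/2} \, \frac{1}{\kappa}
  \sqrt{\frac{s \, Q'}{s' \, Q}} \, .
\end{equation}
The distance has cancelled, and the masses enter only through the factor
containing $r$, which exceeds $0.942$ for $r \le 1$.  We may therefore average
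the logarithms over any isotropic population.  For uniformly distributed
$\cos\iota$,
\[
  \int_0^1 \ln\left[ 1 + \left( \frac{1 - x}{1 + x} \right)^4 \right] dx
  = \sqrt{2}\,\pi - \frac{\pi}{2} - 4\ln 2 = 0.0995 \, ,
\]
so $\kappa$ is replaced by $1.228$.  Table \ref{tab:gain} lists the resulting
gains, both for the relocation considered in \cite{F12} and for the addition of
India to a network with one Hanford detector.

\begin{table}[t]
\caption{Guaranteed reduction in the geometric mean area.  The LIGO detectors
are equally sensitive, and Virgo or KAGRA may have any sensitivity up to that
of LIGO.  The last column assumes $\bar f \le \sigma_f$.}
\label{tab:gain}
\centering
\begin{tabular}{lccc}
\hline
 & Timing & Timing & Coherent \\
Change & (face on) & (isotropic) & (isotropic) \\
\hline
HHLV $\to$ HILV & 2.07 & 1.97 & 1.85 \\
HHKL $\to$ HIKL & 2.77 & 2.63 & 2.48 \\
HLV $\to$ HILV  & 2.53 & 2.41 & 2.27 \\
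HKL $\to$ HIKL  & 3.39 & 3.23 & 3.04 \\
\hline
\end{tabular}
\end{table}

The entries are evaluated for equal detectors, but they remain valid if Virgo
or KAGRA has $s_i = x < 1$.  When India is added, $Q'/Q = c_1 + c_2/x$, with
$(c_1, c_2) = (9.99, 1.76)$ for Virgo and $(17.79, 3.22)$ for KAGRA, while
$s/s' = (2 + x)/(3 + x)$.  The product decreases with $x$ whenever $c_1 x^2 <
c_2 (6 + 4x + x^2)$, which is true for $x \le 1$ because $c_1 < 11 c_2$.  For
the relocation, $s = s'$ and $Q'/Q = (c_1 + c_2/x)/2$, which also decreases.

The same bounds show that Aundha is not far from the best possible site for a
three detector LIGO network.  The Hanford--Livingston baseline has length
$3.001$ and passes $6.19$ from the centre of the Earth, and every site lies
within $6.39$ of the centre.  Hence $|\boldsymbol{\Delta}| < 37.8$ for any
third site, compared with $31.36$ for Aundha.  No other site or orientation can
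reduce the mean face on timing area of HIL by more than a factor of $1.41$.

Finally, we ask how well any network on the Earth could do.  We now drop the
Fisher approximation, which can be misleading at low SNR \cite{Vallisneri},
along with the restrictions on the waveform and noise curves.  Take any number
of detectors with horizontal arms on a sphere of radius $R$.  Let the signal be
\begin{equation}\label{eq:general}
  h_i(f) = \left[ h_R(f) F_i + h_L(f) F_i^{*} \right]
  e^{2\pi i f \, \n\cdot\mathbf{d}_i/c} \, .
\end{equation}
The two circular polarizations $h_R$ and $h_L$ include the distance and the
arrival time at the geocentre.  They may be drawn from any population that is
band limited and of bounded SNR, so precession, eccentricity and higher modes
are all allowed.  The wave frame is uniformly distributed and independent of
them.  Let $\Ex$ denote the mean over sources and noise, let $\rho_i$ and
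$\overline{f_i^2}$ be the optimal SNR and mean square frequency in detector
$i$, and define
\begin{equation}\label{eq:Lambda}
  \Lambda = \sum_i \Ex\left[ \rho_i^2 \left( 1 + \frac{5}{21}
  \left( \frac{2\pi R}{c} \right)^2 \overline{f_i^2} \right) \right] .
\end{equation}
This quantity does not depend on the locations or orientations of the
detectors.  \textit{At any SNR, the area $A_{90}$ in steradians of the smallest
90\% region of the exact posterior satisfies}
\begin{equation}\label{eq:limit}
  \left( \Ex\left[ 1/A_{90} \right] \right)^{-1} \ge
  \frac{13.97}{\Lambda + 4.7} \, .
\end{equation}
\textit{Moreover, if any method returns regions of area at most $A_0$ that
contain 90\% of the sources, then $A_0$ obeys the same bound.}  The left side of
(\ref{eq:limit}) is the harmonic mean, so the geometric and arithmetic means
are bounded too.

The proof has two steps.  Let $p(\n)$ be the sky posterior, which is smooth and
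positive, and let $J = \int |\nabla p|^2 / p \; d\Omega$.  We first show that
\begin{equation}\label{eq:J}
  \Ex[J] \le 2\Lambda \, ,
\end{equation}
by the argument underlying the van Trees inequality \cite{Gill}.  Let $X_j$ be
the derivative that tilts $\n$ towards $\mathbf{e}_j$ without turning the frame
about $\n$.  Transporting frames in this way preserves the uniform distribution
of $\psi$.  Hence $\nabla \ln p$ is the posterior mean, at fixed $\n$, of
$\sum_j \mathbf{e}_j X_j \ln\mathcal{L}$, where $\mathcal{L}$ is the
likelihood.  At the true parameters, $X_j \ln\mathcal{L}$ is Gaussian with zero
mean and variance $\sum_i \|X_j h_i\|^2$, in the noise weighted norm.  The
Cauchy--Schwarz inequality therefore gives $\Ex[J] \le \Ex \sum_{i,j} \|X_j
h_i\|^2$.

This average can be done exactly for each detector.  The cross term between
$h_R$ and $h_L$ varies as $e^{\pm 4i\psi}$ and averages to zero.  From $X_1
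\mathbf{m} = -\n$ and $X_2 \mathbf{m} = -i\n$, the coefficient of $|h_R|^2$ is
\[
  \sum_j \left| X_j F + \frac{2\pi i f}{c} (\mathbf{e}_j\cdot\mathbf{d}) F
  \right|^2 = 8 |D(\mathbf{m}, \n)|^2 + \left( \frac{2\pi f R}{c} \right)^2
  |F|^2 \sin^2\theta - \frac{4\pi f R}{c} \sin\theta \;
  \mathrm{Im}(F^{*} \partial_\theta F) \, .
\]
By (\ref{eq:F}), the last term is proportional to $\sin 4\phi$ and averages to
zero.  We have $|D(\mathbf{m}, \n)|^2 = \frac14 \sin^2\theta \, (\cos^2\theta
\cos^2 2\phi + \sin^2 2\phi)$, whose mean is $1/10$.  By (\ref{eq:factor}), the
mean of $|F|^2 \sin^2\theta$ is $2/15 + 2/35 = 4/21$.  The total is $\frac25 [
2 + \frac{10}{21} (2\pi f R/c)^2 ]$, and the coefficient of $|h_L|^2$ has the
same mean.  Since $|h_i|^2$ averages to $\frac25 (|h_R|^2 + |h_L|^2)$, this
proves (\ref{eq:J}).

The second step converts $J$ into an area.  We show that any region of area $A$
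and posterior probability $P$ satisfies
\begin{equation}\label{eq:sphere}
  \frac{J}{4} \ge \frac{4\pi}{A} \, (2.54 P - 1.73) - 2.35 \, .
\end{equation}
The method is the familiar one of treating the least Fisher information as a
ground state energy (see, for example, \cite{Dehesa}).  Let $u(\omega)$ be the
symmetric decreasing rearrangement of $\sqrt{p}$, written as a function of the
area $\omega$ of a polar cap.  Then $\int_0^{4\pi} u^2 \, d\omega = 1$ and $P_*
= \int_0^A u^2 \, d\omega \ge P$.  By the P\'olya--Szeg\H{o} inequality on the
sphere \cite{Baernstein}, rearrangement does not increase the Dirichlet
integral, so
\[
  \frac{J}{4} = \int |\nabla\sqrt{p}|^2 \, d\Omega \ge
  \int_0^{4\pi} \omega (4\pi - \omega) \, u'^2 \, d\omega \, .
\]
Put $x = \omega/A$, and let $y(x)$ be continuous and piecewise smooth, with $y
= O(x)$ at the origin.  We expand the inequality $\int \omega (4\pi - \omega)
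(u' + y u/\omega)^2 \, d\omega \ge 0$ and integrate the cross term by parts.
The boundary terms vanish, leaving
\begin{equation}\label{eq:hardy}
  \frac{J}{4} \ge \int_0^{4\pi} U u^2 \, d\omega \, , \qquad
  U = \left( \frac{4\pi}{A} - x \right)
  \left( \frac{dy}{dx} - \frac{y^2}{x} \right) - y \, .
\end{equation}
For $x \le 1$, we choose $y = \frac12 \zeta J_1(\zeta)/J_0(\zeta)$, where $J_0$
and $J_1$ are Bessel functions and $\zeta = 1.8\sqrt{x}$.  The identities
$(\zeta J_1)' = \zeta J_0$ and $J_0' = -J_1$ give $dy/dx - y^2/x = 0.81$.  Thus
$y$ increases, and the tabulated values $J_0(1.8) = 0.33999$ and $J_1(1.8) =
0.58152$ show that $y(1) < 1.54$.  In this range,
\[
  U \ge 0.81 \, \frac{4\pi}{A} - 2.35 \, .
\]
For $x > 1$, we choose $y = \beta\sqrt{x} + \frac14$, with $\beta = y(1) -
\frac14 < 1.29$.  Then $dy/dx - y^2/x = -\beta^2 - 1/(16x) > -1.73$ and $y <
1.73 x$, so
\[
  U \ge -1.73 \, \frac{4\pi}{A} \, .
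\]
The two ranges carry weights $P_*$ and $1 - P_*$ in (\ref{eq:hardy}), and $P
\le P_* \le 1$.  This proves (\ref{eq:sphere}).

Setting $P = 0.9$ gives $8\pi \times 0.556 / A_{90} \le J/2 + 4.7$.  Averaging,
and using (\ref{eq:J}), we obtain (\ref{eq:limit}).  For an arbitrary method,
(\ref{eq:sphere}) gives $A_0 (J/4 + 2.35) \ge 4\pi (2.54 P - 1.73)$.  The mean
of $P$ is the fraction of sources contained in the regions, so averaging again
gives the stated bound.

The constant in (\ref{eq:limit}) is almost the best possible.  Consider
identical detectors spread uniformly over all locations and arm orientations.
The Fisher matrix for all parameters depends on the network only through
finitely many polynomial moments of $D_i$ and $\mathbf{d}_i$.  By
Carath\'eodory's theorem, a finite network with suitable relative sensitivities
has the same moments, so these are invariant under rotations.  A rotation by
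$\pi$ about $\n$ reverses the sky derivatives of (\ref{eq:general}) and leaves
all other derivatives unchanged.  The sky position is therefore uncorrelated
with every other parameter.  A rotation by $\pi/2$ shows that $\Gamma$ is a
multiple of the identity, and we have already found its trace.  Thus $\Gamma =
\Lambda \mathbf{1}$, with $\Lambda$ evaluated for the given waveform, and
(\ref{eq:area}) gives $A = 14.47/\Lambda$.  For large $\Lambda$, this is within
4\% of the limit.

For the benchmark of Table \ref{tab:areas}, each detector has $\Ex[\rho_i^2] =
129.6$ and $\overline{f_i^2} = 2 \times (100\,\mathrm{Hz})^2$.  With $R = 6371$
km, each contributes $1.113 \times 10^4$ to $\Lambda$.  No placement of five
such detectors, and no method of analysis, can give a mean area below
$0.82\,\mathrm{deg}^2$.  The HIKLV network achieves at most
$4.0\,\mathrm{deg}^2$ with the complete Fisher matrix, within a factor of five
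of this limit.  In contrast, the coherent area for HHLV lies at least twelve
times above the corresponding limit for four detectors.

The two results have different scopes.  The limit (\ref{eq:limit}) concerns the
exact posterior, whereas (\ref{eq:upper}) and (\ref{eq:lower}) concern Fisher
areas.  These omit the mirror image for three sites, and overstate the area of
sources very close to the plane of the sites.  The gains in Table
\ref{tab:gain} are proved for the timing and coherent matrices, but not for the
complete one.  They refer to sources selected by distance, with no SNR
threshold, and so are not statements about numbers of detections.  We have also
not obtained a lower bound like (\ref{eq:lower}) for four sites, so the gain
from HKLV to HIKLV is left open.  For any one configuration, a simulation will
give a sharper figure than our bounds.

In summary, we have shown that the improvement from LIGO India follows from the
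positions of the sites, whatever the orientations of the detectors or the
inclinations of the sources.  Adding India to the LIGO--Virgo network reduces
the geometric mean BNS area by a factor of at least 2.2 in both the timing and
coherent approximations, and for LIGO--KAGRA the factor is at least 3.0.  The
size of the Earth sets a limit on localization that holds at every SNR.  For
five equal detectors, the network with India leaves less than a factor of five
to be gained by any rearrangement of the sites.

\end{document}
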